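\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Sch}{{\rm Sch}}
\newcommand{\Sm}{{\rm Sm}}
\newcommand{\et}{{\rm et}}
\newcommand{\eh}{{\rm eh}}
\newcommand{\ar}{{\rm ar}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\title{A short proof of Geisser's theorem on arithmetic cohomology
and values of $\zeta$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Geisser's theorem on the arithmetic cohomology of
separated schemes of finite type over a finite field: finite generation, the
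comparison with $l$-adic cohomology, the generalized Tate conjecture, and the
formula for special values, all under the original hypotheses. The main tool
is an elementary lemma which makes it unnecessary to know what a general
eh-covering looks like.
\end{abstract}

\section{Introduction}
In \cite{G2}, Geisser used the eh-topology to extend Lichtenbaum's Weil-etale
cohomology \cite{Li,G1} from smooth projective varieties to all separated
schemes $X$ of finite type over a finite field $\F_q$ of characteristic $p$.
Let $\bar X=X\times_{\F_q}\bar\F_q$, and let $G\cong\Z$ be the group generated
by the Frobenius $\varphi$. Let $\Z(n)$ be the motivic complex; for $n<0$ this
means $\operatorname{colim}_{p\nmid m}\mu_m^{\otimes n}[-1]$. Arithmetic
cohomology is
$$H^i_c(X_\ar,\Z(n))=H^i\big(G,R\Gamma_c(\bar X_\eh,\Z(n))\big).$$
Cup product with a generator $e$ of $H^1(G,\Z)$ turns these groups into a
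complex. We write $\chi(X,e)$ for the alternating product of the orders of its
cohomology groups, and put
$$\chi(X,n)=\sum_{0\le i\le n,\ j}(-1)^{i+j}(n-i)\dim H^j_c(X_\eh,\Omega^i).$$
By the conjectures of Tate and Beilinson we mean the following statement. For
every smooth projective $Y/\F_q$ and every $n\geq 0$, numerically trivial
classes in $CH^n(Y)$ are torsion, and $\zeta(Y,s)$ has a pole of order
$\rk CH^n(Y)$ at $s=n$. The main result of \cite{G2} is

\begin{theorem}\label{main}
Let $X$ be separated and of finite type over $\F_q$, and let $n\in\Z$. Assume
one of the following:

a) $\dim X\le1$;

b) $n\le0$, and resolution of singularities holds up to dimension $\dim X$;

c) resolution of singularities and the conjectures of Tate and Beilinson hold.

\noindent Then for every prime $l\neq p$:
\begin{itemize}
\item[(L)] The groups $H^i_c(X_\ar,\Z(n))$ are finitely generated, almost all
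of them are zero, and
$H^i_c(X_\ar,\Z(n))\otimes\Z_l\cong H^i_c(X_\et,\Z_l(n))$.
\item[(J)] The cycle map
$H^i_c(X_\eh,\Z(n))\otimes\Q_l\to
H^i_c(\bar X_\et,\Q_l(n))^{{\rm Gal}(\bar\F_q/\F_q)}$
is bijective, and $H^i_c(\bar X_\et,\Q_l(n))$ is semi-simple at the
eigenvalue $1$.
\item[(Z)] The order of $\zeta(X,s)$ at $s=n$ is
$\rho_n=\sum_i(-1)^ii\cdot\rk H^i_c(X_\ar,\Z(n))$, and
$$\zeta^*(X,n):=\lim_{s\to n}(1-q^{n-s})^{-\rho_n}\zeta(X,s)
=\pm\chi(X,e)\cdot q^{\chi(X,n)}.$$
\end{itemize}
\end{theorem}

It rests on the following comparison theorem of \cite{G2}, which we also
prove. The resolution hypothesis $R(d)$ is recalled in Section 2.

\begin{theorem}\label{comp}
a) If $X$ is separated and of finite type over a field in which $m$ is
invertible, then
$H^i(X_\et,\mu_m^{\otimes n})\cong H^i(X_\eh,\mu_m^{\otimes n})$.

b) If $X$ is smooth of dimension at most $d$ over a perfect field satisfying
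$R(d)$, then $H^i(X_\et,K)\cong H^i(X_\eh,K)$ for $K=\Z(n)$ and $K=\Omega^j$.
\end{theorem}

The proof in \cite{G2} first refines an arbitrary eh-covering by an etale
covering of a proper covering. This normal form comes from Suslin and
Voevodsky \cite[Prop. 5.9]{SV}, and Barbieri-Viale and Kahn \cite{BK} use it
as well. Another approach to eh-descent goes through the cdh-topology, using
Voevodsky's cd-structures \cite{V2} and a theorem of Elmanto and Morrow on the
cdh-sheafification of etale sheaves \cite[App. A]{EM}.

We use none of these results. It is enough to follow a single non-zero
cohomology class, and the coverings which such classes survive form a topology
for trivial reasons (Lemma \ref{survive}). The remaining steps also become
shorter. One calculation with line bundles on projective space replaces the
blow-up formulas of Gros \cite{Gr} for Hodge and logarithmic Hodge-Witt
cohomology. The theory of \cite{G1} does not have to be redone for eh-sheaves.
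Statement (J) needs no induction on the degree, and a Herbrand quotient
replaces the spectral sequence in the proof of (Z).

We keep from \cite{G2} the plan of reducing to smooth projective varieties,
and the device of studying a cone on a scheme of minimal dimension. As in
\cite{G2}, the Weil-etale cohomology of smooth projective varieties is taken
from the earlier paper \cite{G1}; Theorem \ref{input} lists what we use.
No result of \cite{G2} is assumed.

\section{Coverings in the eh-topology}
Let $k$ be a field and $0\le d\le\infty$. Let $\Sch^d$ be the category of
separated $k$-schemes of finite type and dimension at most $d$, and $\Sm^d$
the full subcategory of smooth ones. An \emph{abstract blow-up} is a pair
$\{f:X'\to X,\ Z\to X\}$, where $Z$ is a closed subscheme and $f$ is proper
and an isomorphism over $X-Z$. The \emph{eh-topology} on $\Sch^d$ is the
coarsest Grothendieck topology in which etale coverings and abstract blow-ups
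are coverings. For example, the reduced irreducible components of a scheme
cover it.

Let $\T$ be a full subcategory of $\Sch^d$ consisting of integral schemes, and
$P$ a presheaf of abelian groups on $\T$. We say that $u\in P(Y)$
\emph{survives} a family $\{Y_\alpha\to Y\}$ if $h^*u\ne0$ for some
$h:Y'\to Y$ in $\T$ which factors through one of the $Y_\alpha$.

\begin{lemma}\label{survive}
Suppose that all non-zero sections of $P$ survive all etale coverings and all
proper birational morphisms with integral source. Then they survive all
eh-coverings.
\end{lemma}

\begin{proof}
Call a sieve $S$ on $X\in\Sch^d$ admissible if, for every $g:Y\to X$ with
$Y\in\T$, every non-zero $u\in P(Y)$ survives $g^*S$. Maximal sieves are
admissible, and so are pull-backs of admissible sieves. Let $S$ be admissible,
and let $S'$ be a sieve on $X$ with $f^*S'$ admissible for all $f\in S$. Given
$g$ and $u$, choose $h$ with $gh\in S$ and $h^*u\neq0$. Then $h^*u$ survives
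$(gh)^*S'$, so $u$ survives $g^*S'$. Hence the admissible sieves form a
topology.

This topology contains the etale coverings by hypothesis. Consider an abstract
blow-up $\{X'\to X,Z\to X\}$ and a map $g:Y\to X$ with $Y\in\T$. If $g$ sends
the generic point to $Z$, then it factors through $Z$. Otherwise the closure
of $g^{-1}(X-Z)$ in $Y\times_XX'$ is proper and birational over $Y$, and the
hypothesis applies. Thus every eh-covering sieve is admissible, and we take
$g={\rm id}$.
\end{proof}

The lemma can be viewed as an elementary substitute for testing eh-sheaves on
strictly henselian valuation rings, as in \cite{GK}.

Now let $k$ be perfect. Condition $R(d)$ has two parts. First, every integral
scheme in $\Sch^d$ receives a proper birational map from a smooth scheme.
Second, every proper birational map onto a scheme in $\Sm^d$ is dominated by a
composition of \emph{smooth blow-ups}, i.e. blow-ups with smooth, nowhere
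dense centers. Normalization gives $R(1)$. In Theorem \ref{main}, resolution
means $R(d)$ over $\F_q$. This implies $R(d)$ over $\bar\F_q$, since all data
descend to a finite field.

Under $R(d)$, induction on the dimension shows that smooth schemes cover every
object of $\Sch^d$. By the comparison lemma \cite[III 4.1]{SGA4}, eh-sheaves
on $\Sch^d$ are therefore the same as sheaves on $\Sm^d$ for the induced
topology, which is finer than the etale topology (compare \cite[\S3]{Mo}). We
obtain a morphism of topoi
$$\rho:(\Sch^d)^\sim_\eh\to(\Sm^d)^\sim_\et$$
for which $\rho^*$ is eh-sheafification. In particular, $\rho^*$ is exact and
$\rho^*R\rho_*\cong{\rm id}$. The eh-cohomology of $\Z(n)$ and $\Omega^j$ is
by definition that of $\rho^*\Z(n)$ and $\rho^*\Omega^j$.

\begin{lemma}\label{dev}
Assume $R(d)$. Consider a property of schemes in $\Sch^d$ which holds for
smooth projective schemes. Suppose that for $Z\subseteq X$ closed, it holds
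for all of $X$, $Z$, $X-Z$ as soon as it holds for two of them. Then it holds
on all of $\Sch^d$.
\end{lemma}

\begin{proof}
This is the standard devissage. By induction on $\dim X$, the property is
insensitive to replacing $X$ by $X_{\rm red}$ or by a dense open subscheme. It
also passes to disjoint unions. So it suffices to find a smooth projective
birational model of an integral $X$. Take a smooth proper model $Y$, and by
Chow's lemma a birational map $Y'\to Y$ with $Y'$ projective. Dominate it by a
composition $Y''\to Y$ of smooth blow-ups. Then $Y''$ is smooth, and it is
projective over $Y$, hence over $Y'$, hence over $k$.
\end{proof}

\section{Comparison with etale cohomology}
For $Z\subseteq X$ closed, let $R\Gamma(X,Z;K)$ be the fiber of
$R\Gamma(X,K)\to R\Gamma(Z,K)$. The next lemma holds over any field.

\begin{lemma}\label{exc}
Let $\{f:X'\to X,Z\to X\}$ be an abstract blow-up and $Z'=f^{-1}Z$. Then
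$R\Gamma(X,Z;K)\cong R\Gamma(X',Z';K)$ for every complex $K$ of eh-sheaves.
\end{lemma}

\begin{proof}
Write $\Z[X]$ for the free abelian presheaf on $X$. It suffices to show that
$\Z[X']/\Z[Z']\to\Z[X]/\Z[Z]$ becomes an isomorphism after sheafification. It
is locally surjective because $X'$ and $Z$ cover $X$. On an integral scheme
$T$, the two sides are free on the maps from $T$ which send the generic point
to $X'-Z'$ and to $X-Z$, respectively. A map $T\to X'$ is determined by its
restriction to the generic point, so we get an injection on $T$. Finally,
every scheme is covered by integral ones.
\end{proof}

Cohomology with compact support is $R\Gamma_c(X_\eh,K)=R\Gamma(W,B;K)$, where
$W\in\Sch^d$ is proper, $B$ is closed, and $X=W-B$. By the lemma the choices
do not matter, since the closure of $X$ in $W_1\times W_2$ maps to both $W_1$
and $W_2$. Let $Z\subseteq X$ be closed, with complement $U$ and closure
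$\tilde Z$ in $W$. The triple $B\subseteq B\cup\tilde Z\subseteq W$ gives a
triangle
\begin{equation}\label{loc}
R\Gamma_c(U_\eh,K)\to R\Gamma_c(X_\eh,K)\to R\Gamma_c(Z_\eh,K)\to.
\end{equation}

Call a complex $K$ of etale sheaves on $\Sm^d$ \emph{excisive} if
$R\Gamma(X,Z;K)\to R\Gamma(X',E;K)$ is an isomorphism for every smooth blow-up
$X'\to X$ with center $Z$ and exceptional divisor $E$. If two terms of a
triangle are excisive, then so is the third.

\begin{proposition}\label{crit}
Assume $R(d)$. If $K$ is excisive and cohomologically bounded below, then
$K\to R\rho_*\rho^*K$ is an isomorphism.
\end{proposition}

\begin{proof}
The cone $C$ is bounded below, satisfies $\rho^*C=0$, and is excisive by Lemma
\ref{exc}. Suppose $C\ne0$. Let $c$ be the least dimension of a smooth scheme
on which $C$ has non-zero cohomology. Let $\T$ consist of the connected smooth
schemes of dimension $c$, and let $i$ be the least degree for which the
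presheaf $P=H^i((-)_\et,C)$ on $\T$ is non-zero.

By the choice of $i$, $P$ is the restriction to $\T$ of the etale sheaf
${\mathcal H}^i(C)$. Hence its non-zero sections survive etale coverings. By
the choice of $c$, the cohomology of $C$ vanishes on the center and on the
exceptional divisor of a smooth blow-up $Y'\to Y$ in $\T$, so
$P(Y)\cong P(Y')$. By $R(d)$, non-zero sections therefore survive proper
birational maps. By Lemma \ref{survive} they survive all eh-coverings, which
contradicts $\rho^*{\mathcal H}^i(C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp} a)]
We use the same argument for $\tau:(\Sch^d)_\eh^\sim\to(\Sch^d)_\et^\sim$ and
the cone $C$ of $\mu_m^{\otimes n}\to R\tau_*\tau^*\mu_m^{\otimes n}$. By
proper base change, etale cohomology of $\mu_m^{\otimes n}$ satisfies the
conclusion of Lemma \ref{exc}. Hence so does $C$. If $C\neq0$, choose first
$c$ and then $i$ minimal, now among all schemes. On schemes of dimension $c$,
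the presheaf $P=H^i(-,C)$ agrees with ${\mathcal H}^i(C)$. By excision, it
does not change on passing to the reduced subscheme, to the disjoint union of
the irreducible components, or along a proper birational map of integral
schemes. So Lemma \ref{survive} applies to the integral schemes of dimension
$c$, on which $P\ne0$. This contradicts $\tau^*C=0$.
\end{proof}

\section{Hodge and motivic cohomology}
In this section $k$ is perfect. The first lemma is due to Gros \cite{Gr}; we
include a direct proof.

\begin{lemma}\label{hodge}
The sheaves $\Omega^j$ are excisive.
\end{lemma}

\begin{proof}
Let $f:X'\to X$ be a smooth blow-up, and let $N$ and $N'$ be the kernels of
the surjections $\Omega^j_X\to\Omega^j_Z$ and $\Omega^j_{X'}\to\Omega^j_E$. We
claim that $N\cong Rf_*N'$. By flat base change the claim is etale local on
$X$. By the K\"unneth decomposition of forms, its validity for all $j$ is
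preserved by taking the product with an affine space. Hence we may assume that
$Z$ is the origin of $X=\A^r$, and that $0\le j\le r$.

On the chart with coordinates $t=x_1$ and $y_i=x_i/x_1$, let $L$ be the free
module on $dt/t,dy_2,\dots,dy_r$. Then $N'=t\cdot\Lambda^jL$ and
$f^*\Omega_X^1=t\cdot L$. The same holds on the other charts, so
$$N'=f^*\Omega^j_X\otimes\OO((j-1)E).$$
Since $X'$ is the total space of $\OO(-1)$ over $\PP^{r-1}$, we have
$$H^*(X',\OO((j-1)E))=\bigoplus_{w\ge1-j}H^*(\PP^{r-1},\OO(w)).$$
As $1-j>-r$, there is no higher cohomology. In degree zero we find
$k[x_1,\dots,x_r]$ if $j\ge1$, and the ideal of the origin if $j=0$. Tensoring
with the free module $\Omega_X^j$ gives $N$ in both cases.
\end{proof}

\begin{lemma}\label{tors}
The complex $\Q/\Z(n)$ is cohomologically bounded and excisive.
\end{lemma}

\begin{proof}
For $l$ invertible in $k$ we have $\Z/l(n)\cong\mu_l^{\otimes n}$
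\cite[Thm. 10.3]{MVW}, which is excisive by proper base change. Let $p>0$ be
the characteristic. Then $\Z/p(n)\cong\Omega^n_{\log}[-n]$ by \cite{GL}, both
sides being zero for $n<0$. Let $B\Omega^j\subseteq Z\Omega^j$ be the sheaves
of exact and of closed forms. The Cartier operator $C$ gives exact sequences
of etale sheaves on $\Sm^d$ \cite[0.2.1, 0.2.4]{Il}:
\begin{gather*}
0\to B\Omega^j\to Z\Omega^j\xrightarrow{C}\Omega^j\to0,\qquad
0\to Z\Omega^j\to\Omega^j\to B\Omega^{j+1}\to0,\\
0\to\Omega^n_{\log}\to Z\Omega^n\xrightarrow{1-C}\Omega^n\to0.
\end{gather*}
Starting from $B\Omega^0=0$, Lemma \ref{hodge} shows inductively that all
terms are excisive. Extensions give the result for all $\Z/m(n)$, with bounds
independent of $m$, and we pass to the colimit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp} b)]
Call $K$ local if $K\to R\rho_*\rho^*K$ is an isomorphism. The local complexes
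form the essential image of the fully faithful right adjoint $R\rho_*$. Hence
they are closed under cones and derived limits. By Proposition \ref{crit} and
the two lemmas, $\Omega^j$ and $\Q/\Z(n)$ are local. It remains to treat
$\Q(n)$, which is not known to be bounded below.

The cohomology sheaves of $\Q(n)$ are homotopy invariant sheaves of
$\Q$-vector spaces with transfers, and their etale and Nisnevich cohomology
agree \cite[13.8, 14.22, 14.23]{MVW}. They are excisive by the triangle
$M(E)\to M(X')\oplus M(Z)\to M(X)\to$ of a smooth blow-up
\cite[Prop. 3.5.2]{V1}. So each truncation $\tau_{\ge-r}\Q(n)$ is local by
Proposition \ref{crit}. Since Nisnevich cohomology vanishes above the
dimension, $\Q(n)$ is the derived limit of these truncations: apply
\cite[Tag 0D6P]{St} on each small etale site. Thus $\Q(n)$ is local.
\end{proof}

\section{Finite generation and Tate's conjecture}
From now on the base field is $\F_q$. Let
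$H^i_W(Y,K)=H^i(G,R\Gamma(\bar Y_\et,K))$ be Weil-etale cohomology. The
following known facts do not involve the eh-topology.

\begin{theorem}\label{input}
Let $Y$ be smooth and projective over $\F_q$.

a) The map $(x,y)\mapsto x+e\cup y$ is an isomorphism
$$H^i(Y_\et,\Z(n))_\Q\oplus H^{i-1}(Y_\et,\Z(n))_\Q\to H^i_W(Y,\Z(n))_\Q.$$

b) Each group $H^i_W(Y,\Z(n))$ is finitely generated if $\dim Y\le1$, if
$n\le0$, or if the conjectures of Tate and Beilinson hold.

c) If each of these groups is finitely generated, then (Z) holds for $Y$, with
Weil-etale cohomology and ordinary Hodge cohomology in the formula.
\end{theorem}

\begin{proof}
Part a) is \cite[Cor. 5.2]{G1} for the complex $\Q(n)$. For $n\ge0$, part b)
is \cite[Thm. 8.4, Props. 9.2, 9.4]{G1}, and part c) is
\cite[Thms. 8.4, 9.1]{G1}, a reformulation of Milne's theorem \cite{Mi}.

For $n<0$ we recall the classical argument. By \cite{De}, the factors
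$P_i(t)$ of the zeta-function lie in $1+t\Z[t]$ and are independent of $l$.
So $P_i(q^{-n})$ is an integer prime to $p$, and in particular non-zero. Hence
for $l\neq p$ the groups $H^i(Y_\et,\Z_l(n))$ are finite, and the alternating
product of their orders is the $l$-part of $\zeta(Y,n)$. They vanish for
almost all $l$, because $H^*(\bar Y_\et,\Z_l)$ is torsion free for almost all
$l$ \cite{Ga}. Now b) and c) follow from
$$H^i_W(Y,\Z(n))=\bigoplus_{l\ne p}H^{i-1}(Y_\et,\Q_l/\Z_l(n))
=\bigoplus_{l\ne p}H^i(Y_\et,\Z_l(n)).\qedhere$$
\end{proof}

For the rest of the paper we assume one of the hypotheses of Theorem
\ref{main}. In each case $R(\dim X)$ holds, and Theorem \ref{input} b) applies
to every smooth projective $Y$ with $\dim Y\le\dim X$. These two facts are all
we use. All schemes below satisfy this bound on the dimension. We abbreviate
$$A^i(X)=H^i_c(X_\ar,\Z(n)),\qquad M^i(X)=H^i_c(X_\eh,\Z(n))\otimes\Q.$$
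By \eqref{loc}, both theories have long exact sequences for a closed subscheme
and its complement. These are compatible with the pull-back $M^i\to A^i_\Q$
and, up to sign, with $e$. For smooth projective $Y$, Theorem \ref{comp} b)
over $\F_q$ and over $\bar\F_q$ gives $M^i(Y)=H^i(Y_\et,\Z(n))_\Q$ and
$A^i(Y)=H^i_W(Y,\Z(n))$. Therefore Theorem \ref{input} a), the five lemma and
Lemma \ref{dev} show that for every $X$,
\begin{equation}\label{split}
M^i(X)\oplus M^{i-1}(X)\xrightarrow{\ \sim\ }A^i(X)_\Q,\qquad
(x,y)\mapsto x+e\cup y.
\end{equation}

\begin{proof}[Proof of (L)]
Let $Y$ be smooth and projective. For every prime $l$, including $p$, the
complex $\Z/l(n)$ is a sheaf placed in degree $0$ or $n$. Hence
$A^i(Y)/l\subseteq H^i_W(Y,\Z/l(n))$ vanishes outside a finite range of
degrees independent of $l$. Since $A^i(Y)$ is finitely generated, it vanishes
outside this range too. Thus $\bigoplus_iA^i(Y)$ is finitely generated, and by
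Lemma \ref{dev} so is $\bigoplus_iA^i(X)$ for every $X$.

Now let $l\ne p$. As smooth schemes cover, $\rho^*\Z/l^r(n)$ is the eh-sheaf
associated to $\mu_{l^r}^{\otimes n}$. The group $G$ and its profinite
completion have the same cohomology on finite modules. So Theorem \ref{comp}
a), applied over $\bar\F_q$ to a compactification and its boundary, identifies
$H^i_c(X_\ar,\Z/l^r(n))$ with $H^i_c(X_\et,\mu_{l^r}^{\otimes n})$. We get
exact sequences of finite groups
$$0\to A^i(X)/l^r\to H^i_c(X_\et,\mu_{l^r}^{\otimes n})\to
A^{i+1}(X)[l^r]\to0.$$
The Tate module of a finitely generated group is zero, so in the limit
$A^i(X)\otimes\Z_l\cong H^i_c(X_\et,\Z_l(n))$.
\end{proof}

As in \cite{Mi,G1,G2}, semi-simplicity is detected by cup product with $e$.

\begin{proof}[Proof of (J)]
Put $V^i=H^i_c(\bar X_\et,\Q_l(n))$, $H^i=H^i_c(X_\et,\Q_l(n))$ and
$M^i_l=M^i(X)\otimes\Q_l$. The Hochschild-Serre spectral sequence gives exact
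sequences
$$0\to(V^{i-1})_G\to H^i\to(V^i)^G\to0,$$
and up to sign, cup product with $e$ is the composition
$$H^i\to(V^i)^G\xrightarrow{\alpha}(V^i)_G\to H^{i+1},$$
where $\alpha$ is induced by the identity. By (L) and \eqref{split}, we have
$H^i=M^i_l\oplus eM_l^{i-1}$, and $e$ is injective on $M^i_l$. The summand
$eM_l^{i-1}$ maps to zero in $V^i$, so the cycle map
${\rm cl}:M^i_l\to(V^i)^G$ is surjective. Since $e$ is injective on $M^i_l$,
so is $\alpha\circ{\rm cl}$. Hence ${\rm cl}$ is bijective and $\alpha$ is
injective. The latter says that
$\ker(\varphi-1)\cap{\rm im}(\varphi-1)=0$, which is semi-simplicity at $1$.
By continuity, the $G$-invariants are the Galois invariants.
\end{proof}

\section{Special values}
\begin{proof}[Proof of (Z)]
Let $m_i=\dim M^i(X)$. By (J), this is the multiplicity of $1$ as a root of
the characteristic polynomial of Frobenius on $V^i$. By \eqref{split},
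$A^i(X)$ has rank $m_i+m_{i-1}$. Thus the alternating sum of the ranks is
zero, and Grothendieck's trace formula gives
$$\ord_{s=n}\zeta(X,s)=-\sum_i(-1)^im_i
=\sum_i(-1)^ii\,(m_i+m_{i-1})=\rho_n.$$

Next we check that the right hand side of the formula for $\zeta^*(X,n)$ is
defined. The complex $(A^*(X),e)$ is finitely generated by (L) and rationally
acyclic by \eqref{split}, so its cohomology is finite. The spaces
$\bigoplus_jH^j_c(X_\eh,\Omega^i)$ are finite dimensional by Theorem
\ref{comp} b), \eqref{loc} and Lemma \ref{dev}.

For smooth projective schemes the formula holds by Theorems \ref{input} c) and
\ref{comp} b). By Lemma \ref{dev}, it remains to see that each of its factors
is multiplicative for a closed subscheme $Z\subseteq X$ with complement $U$.
For $\zeta^*(X,n)$ this follows from the Euler product, and for
$q^{\chi(X,n)}$ from \eqref{loc}. For $\chi(X,e)$, let $I_1,I_2,I_3$ be the
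images of the three maps
$$A^*(U)\to A^*(X)\to A^*(Z)\to A^{*+1}(U).$$
They are finitely generated complexes under $e$. By \eqref{split}, each of
them is rationally of the form $N\oplus eN$ with $e$ injective on $N$, where
$N$ is the image of the corresponding map on $M^*$. So they have finite
cohomology, and their multiplicative Euler characteristics $\chi(I_a)$ are
defined. The complexes $A^*(U)$, $A^*(X)$ and $A^*(Z)$ are extensions of $I_1$
by $I_3[-1]$, of $I_2$ by $I_1$, and of $I_3$ by $I_2$, respectively. Hence
$$\chi(U,e)\,\chi(Z,e)=\frac{\chi(I_1)}{\chi(I_3)}\cdot\chi(I_2)\chi(I_3)
=\chi(X,e).$$
This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
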